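\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tt}{\mathbb{T}^n_\theta}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sub}{\prec\!\prec}
\newcommand{\scal}[2]{\langle #1|#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
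\newtheorem{remark}[theorem]{Remark}

\title[Sharp Critical Cwikel Estimates on Noncommutative Tori]{Sharp Critical Cwikel Estimates and $L_1$-Integration Formulas on Curved Noncommutative Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constants, how large the $N$-th singular value of the critical Cwikel operator $\Delta^{-n/4}\lambda(x)\Delta^{-n/4}$ on a noncommutative torus $\Tt$ can be, given the distribution of $x$. The result holds for every $N$, every integrable $x$, every $\theta$, and every Riemannian metric. The answer depends on the rational approximations of $\theta$. It follows that, for each $\theta$, the space $L\log L$ is the largest rearrangement invariant class of potentials for which these operators are weak trace class. The operators are bounded for all $x\in L_1$ if and only if $\theta$ satisfies a Brjuno condition. Connes' integration formula holds for all $x\in L_1$ if and only if $\theta$ is Diophantine. In particular, this formula, which fails on ordinary tori, is true for almost every $\theta$. We also obtain the critical Cwikel--Lieb--Rozenblum inequality of optimal order.
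\end{abstract}
\maketitle

\section{Introduction}
Let $\theta$ be a real antisymmetric $n\times n$ matrix, $n\geq 2$. The noncommutative (NC) torus $\Tt$ is described by the universal $C^*$-algebra $C(\Tt)$ on unitaries $U_1,\ldots,U_n$ with
\[
U_bU_a=e^{2i\pi\theta_{ab}}U_aU_b .
\]
It comes with a tracial state $\tau$, spaces $L_p(\Tt)$, a left-multiplication representation $\lambda$, and a flat Laplacian $\Delta\geq0$. A Riemannian metric $g$ and a smooth positive density $\nu$ give rise to a Laplace--Beltrami operator $\Delta_{g,\nu}$ and a representation $\lambda_\nu$.

McDonald and Ponge~\cite[Theorem~4.17]{MP} proved that $\Delta_{g,\nu}^{-n/4p}\lambda_\nu(x)\Delta_{g,\nu}^{-n/4p}$ lies in the weak Schatten class $\sL_{p,\infty}$ if $p\neq1$ and $x\in L_{\max(p,1)}(\Tt)$. For $p=1$ they need $x\in L_q(\Tt)$ with $q>1$. Their integration formula and their critical Cwikel--Lieb--Rozenblum (CLR) inequality inherit this restriction. This paper is about the critical operators
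\[
T(x):=\Lambda^{-\frac n2}\lambda(x)\Lambda^{-\frac n2},\qquad
T_{g,\nu}(x):=\Delta_{g,\nu}^{-\frac n4}\lambda_\nu(x)\Delta_{g,\nu}^{-\frac n4},\qquad \text{where }\Lambda:=(1+\Delta)^{\frac12}.
\]

The best estimate so far is due to Liu and Zhang~\cite{LZ}. Answering a question of~\cite{MP22}, they showed that
\begin{equation}\label{eq:LZ}
\|T(x)\|_{\sL_{1,\infty}}\leq C_n\|x\|_{L\log L},
\end{equation}
and they derived integration formulas and Weyl's laws for $L\log L$-potentials (see also~\cite{Po}). For $\theta=0$ this estimate is due to Solomyak~\cite{So} and Sukochev--Zanin~\cite{SZ1}. In that case it is known that no larger Orlicz space will do~\cite{Sh,SZ2}, and that the integration formula fails on $L_1$~\cite{LPS}. These counterexamples concentrate a function near a point, and so they say nothing about a given irrational $\theta$. We shall see that the answers do depend on $\theta$.

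\subsection*{Cwikel-type estimates}
If $\theta'$ is a rational antisymmetric matrix, all irreducible representations of $C(\T^n_{\theta'})$ have the same dimension $d(\theta')$. For $n=2$ this is the denominator of $\theta'_{12}$. Writing $|\cdot|_\infty$ for the largest modulus of an entry, we set
\[
d_j=d_j(\theta):=\min\big\{d(\theta');\ \theta'\text{ rational},\ |\theta-\theta'|_\infty\leq2^{-j}\big\},\qquad j\geq0 .
\]
For $x\in L_1(\Tt)$ let $x^\downarrow$ be the decreasing rearrangement of $|x|$ on $(0,1)$, and let $\sO(x)$ be the set of all $y\geq0$ with $y^\downarrow=x^\downarrow$. Define
\begin{equation}\label{eq:Phi}
K_j(x):=\int_0^{2^{-j}}x^\downarrow(s)ds,\qquad
\Phi_N(x):=\inf_{E\subset\N_0}\bigg\{\frac1N\sum_{j\in E}K_j(x)+\sup_{J\geq0}K_J(x)\sum_{j\leq J,\ j\notin E}\frac1{d_j}\bigg\}.
\end{equation}
Our main result (Theorems~\ref{thm:upper} and~\ref{thm:main}) is that $\mu_{N-1}(T(x))\leq C_n\Phi_N(x)$, where $\mu_0\geq\mu_1\geq\cdots$ are the singular values, and that
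\begin{equation}\label{eq:main}
c_n\Phi_N(x)\leq\sup_{y\in\sO(x)}\mu_{N-1}\big(T(y)\big)\leq C_n\Phi_N(x)\qquad\forall x\in L_1(\Tt)\quad\forall N\geq1 .
\end{equation}
The constants are positive and depend only on $n$. The same estimates hold for $T_{g,\nu}$, with constants that also depend on $\Delta_{g,\nu}$ (Theorem~\ref{thm:curved}). Thus, up to constants, no better bound can be given in terms of the distribution of the potential.

The choice $E=\N_0$ in~\eqref{eq:Phi} gives back~\eqref{eq:LZ}. For $N=1$ and $\theta=0$ we recover the optimal norm estimate of~\cite{SZ2}. For general $N$ the two-sided estimate~\eqref{eq:main} seems to be new even for $\theta=0$. It has the following consequences (Corollaries~\ref{cor:spaces} and~\ref{cor:L1}).
\begin{itemize}
\item For every $\theta$, the operators $T_{g,\nu}(y)$, $y\in\sO(x)$, all belong to $\sL_{1,\infty}$ if and only if $x\in L\log L$.
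\item The supremum of $\mu_{N-1}(T_{g,\nu}(x))$ over the unit ball of $L_1$ is comparable to $\sum_j\min(N^{-1},d_j^{-1})$. For almost every $\theta$ this is of order $N^{-1}\log N$.
\item $T_{g,\nu}(x)$ is bounded for all $x\in L_1$ if and only if $\sum_j d_j^{-1}<\infty$. This is also equivalent to the critical Sobolev embedding $W_2^{n/2}(\Tt)\subset C(\Tt)$. For $n=2$ it means that $\theta_{12}$ is a Brjuno number.
\end{itemize}

\subsection*{Dixmier trace formulas}
Let $\tilde\nu(g)$ be the spectral Riemannian density of $g$ (see~\cite[\S5.3]{MP}). Connes' integration formula on $\Tt$ says that, for $x\geq0$,
\begin{equation}\label{eq:integration}
\lim_{N\to\infty}\frac1{\log(N+1)}\sum_{j<N}\mu_j\big(T_{g,\nu}(x)\big)=\frac1n|\mathbb S^{n-1}|\,\tau\big[x\tilde\nu(g)\big].
\end{equation}
It is proved in~\cite{MP} for $x\in L_q$, $q>1$, and the results of~\cite{LZ} extend it to $L\log L$. We show that it holds for all positive $x\in L_1(\Tt)$ if and only if $\theta$ is Diophantine, i.e., $d_j$ grows exponentially (Theorem~\ref{thm:Dixmier}). For this it is enough that one entry of $\theta$ is an irrational number which is not a Liouville number.

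\subsection*{CLR inequalities}
Let $H_V=\Delta_{g,\nu}^{n/2}+\lambda_\nu(V)$. The estimate~\eqref{eq:main} gives the optimal bound for the number $N^-(H_V)$ of negative eigenvalues in terms of the distribution of $V_-$ (Theorem~\ref{thm:CLR}). For Diophantine $\theta$ we get
\begin{equation}\label{eq:CLR-L1}
N^-(H_V)\leq1+C\|V_-\|_{L_1}\log\big(2+\|V_-\|_{L_1}\big)\qquad\forall V=V^*\in L_1(\Tt).
\end{equation}
There is no $\theta$ for which this order of growth can be lowered.

\subsection*{Outline of the paper}
Section~\ref{sec:tori} collects background material. In Section~\ref{sec:Bernstein}, we use Weyl differencing to prove a Bernstein inequality that gains a factor $d_j^{-1}$. Section~\ref{sec:upper} contains the upper bound. There the splitting into finite-rank, bounded, and Hilbert--Schmidt parts is the one used in~\cite{LZ}, which goes back to~\cite{Cw,HKRV}. We add a fourth part, controlled by the Bernstein and Hardy inequalities. The lower bound is the main step. In Section~\ref{sec:extremal}, we construct extremal potentials of a given height, and in Section~\ref{sec:sharp} we superpose them. Sections~\ref{sec:Dixmier} and~\ref{sec:CLR} deal with Dixmier traces and CLR inequalities.

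\section{Noncommutative Tori}\label{sec:tori}
In this section, we fix notation and record some standard facts. We refer to~\cite[\S\S2--3]{MP} for further background.

We write $A\lesssim B$ if $A\leq CB$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Until \S\ref{sec:curved} all constants, including $c$ and $C$, are positive and depend only on $n$. A \emph{cube of side $R$} is a translate of $\{1,\ldots,R\}^n$ in $\Z^n$. The distance from a real number $t$ to $\Z$ is denoted by $\|t\|_\Z$.

\subsection{States and frame operators}
We use the orthonormal basis of $L_2(\Tt)$ formed by the unitaries $W_k=\exp(i\pi\sum_{a<b}\theta_{ab}k_ak_b)U_1^{k_1}\cdots U_n^{k_n}$, $k\in\Z^n$. They satisfy
\[
W_kW_l=e^{-i\pi k\cdot\theta l}W_{k+l},\qquad W_k^*=W_{-k},\qquad \Lambda^{-n}W_k=w_0(k)W_k,\quad w_0(k):=(1+|k|^2)^{-\frac n2}.
\]
The ordinary torus $\T^n$ acts by the automorphisms $\alpha_s(W_k)=e^{is\cdot k}W_k$.

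Let $\varphi$ be a state of $C(\Tt)$, given by a unit vector $\xi$ in some representation. For a finitely supported weight $w\geq0$ on $\Z^n$ we set
\[
F_\varphi(w):=\sum_kw(k)\,|W_k\xi\rangle\langle W_k\xi| .
\]
This operator has the same non-zero eigenvalues as the Gram matrix $\big(\sqrt{w(l)w(k)}\,\varphi(W_l^*W_k)\big)$, so they depend only on $\varphi$ and $w$. We have
\begin{equation}\label{eq:traces}
\Tr F_\varphi(w)=\sum_kw(k),\qquad\Tr\big[F_\varphi(v)F_\varphi(w)\big]=\sum_{k,l}v(k)w(l)|\varphi(W_{k-l})|^2 .
\end{equation}
We denote by $\chi_j$ the uniform probability weight on $Q_j:=\{k;\ |k|_\infty\leq2^j\}$. Note that $\sum_{j\geq0}\chi_j\asymp w_0$.

\subsection{Rational approximations}
Let $\theta'$ be rational with least common denominator $q$, and set $\Gamma=\{k\in\Z^n;\ \theta'k\in\Z^n\}$. In an irreducible representation of $C(\T^n_{\theta'})$ the operator $W_k$ is scalar if $k\in\Gamma$ and is traceless otherwise. Thus representatives of $\Z^n/\Gamma$ give an orthogonal basis of the matrix algebra. As $q$ is the exponent of $\Z^n/\Gamma$, we get
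\begin{equation}\label{eq:dq}
q\leq d(\theta')^2=[\Z^n:\Gamma]\leq q^n .
\end{equation}
By Parseval's formula, for every pure state $\varphi$ of $C(\T^n_{\theta'})$ and every cube $Q$ of side $q$,
\begin{equation}\label{eq:pure}
\sum_{k\in Q}|\varphi(W_k)|^2=q^n/d(\theta').
\end{equation}
The sequence $(d_j)$ is non-decreasing. Rounding $\theta$ to multiples of $2^{-j}$ shows that
\begin{equation}\label{eq:dj}
1\leq d_j\leq2^{nj/2}.
\end{equation}
For $N\geq1$ and $0\leq J\leq\infty$ we set
\[
S(N,J):=\sum_{0\leq j\leq J}\min\big(N^{-1},d_j^{-1}\big),\qquad S(N):=S(N,\infty).
\]

\begin{definition}
The matrix $\theta$ is \emph{Brjuno} if $\sum_jd_j^{-1}<\infty$. It is \emph{Diophantine} if there is $\epsilon>0$ such that $d_j\geq\epsilon2^{\epsilon j}$ for all $j$.
\end{definition}

\begin{remark}\label{rmk:Dioph}
By~\eqref{eq:dq}, $\theta$ is Diophantine if and only if there are $\epsilon,s>0$ such that $\max_{a,b}\|q\theta_{ab}\|_\Z\geq\epsilon q^{-s}$ for all $q\geq1$. This holds for almost every $\theta$. By~\eqref{eq:dj} we always have $NS(N)\gtrsim\log(N+1)$. Moreover, $NS(N)=\mathrm O(\log(N+1))$ if and only if $\theta$ is Diophantine. One direction is a geometric summation, and the other follows from $d_jS(d_j)\geq j+1$.
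\end{remark}

\begin{remark}
Let $n=2$, and let $\theta_{12}$ be irrational with convergents $p_i/q_i$. If $q_i<2^j\leq q_{i+1}$, then $d_j\leq q_i$. If $d_j<q_{i+1}$, then $2^j\leq2q_{i+1}^2$, since $\|q\theta_{12}\|_\Z\geq1/(2q_{i+1})$ for $1\leq q<q_{i+1}$. As $\sum q_i^{-1}\log(2q_i)$ always converges, $\theta$ is Brjuno if and only if $\sum q_i^{-1}\log q_{i+1}<\infty$. This is the classical Brjuno condition.
\end{remark}

The next lemma is a standard tool of the circle method (\emph{cf.}~\cite[Chapter~2]{Va}).

\begin{lemma}\label{lem:count}
Suppose that $|\alpha-p/q|\leq q^{-2}$ with $p,q$ coprime. If $I$ consists of at most $2R$ consecutive integers, then
\begin{align*}
\sum_{t\in I}\min\big\{1,(R\|t\alpha\|_\Z)^{-1}\big\}&\lesssim\Big(1+\frac Rq\Big)\Big(1+\frac{q\log(2q)}R\Big),\\
\sum_{t\in I}\min\big\{1,(R\|t\alpha\|_\Z)^{-2}\big\}&\lesssim\Big(1+\frac Rq\Big)\Big(1+\frac qR\Big).
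\end{align*}
\end{lemma}
\begin{proof}
As $t$ runs over $q$ consecutive integers, the points $t\alpha$ lie within $1/q$ of distinct points of a translate of $q^{-1}\Z/\Z$. Hence each interval $[i/q,(i+1)/q)$ contains $\|t\alpha\|_\Z$ for $\mathrm O(1)$ such $t$. Now sum over $0\leq i\leq q$ and over the $\mathrm O(1+R/q)$ blocks that cover $I$.
\end{proof}

\subsection{Rearrangements}
Set $K(t,x)=\int_0^tx^\downarrow(s)ds$. This is a norm in $x$ and a concave function of $t$ (see~\cite{FK}). In particular, $K_j(x)$ is non-increasing in $j$ and $2^jK_j(x)$ is non-decreasing. We also have
\[
\sum_{j\geq0}K_j(x)\asymp\int_0^1x^\downarrow(s)\log(e/s)ds\asymp\|x\|_{L\log L}
\]
(see, e.g.,~\cite[\S2]{SZ2}). We write $y\sub x$ if $K(t,y)\leq K(t,x)$ for all $t$, and we set
\[
\Omega(x):=\big\{y\geq0;\ y\sub x,\ \tau(y)=\|x\|_{L_1}\big\}.
\]

\begin{lemma}\label{lem:orbit}
Let $x\in L_1(\Tt)$.
\begin{enumerate}
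\item For the weak topology of $L_1(\Tt)$, the convex set $\Omega(x)$ is compact and $\sO(x)$ is a dense $G_\delta$-subset of it.
\item If $0\leq y\sub x$, then $y\leq y'$ for some $y'\in\Omega(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\Omega(x)$ is closed and convex. For $y\in\Omega(x)$ we have $\tau[(y-s)_+]\leq\tau[(|x|-s)_+]$. Thus $\Omega(x)$ lies arbitrarily close to bounded subsets of $L_2$, and so it is weakly compact. The norms $K(t,\cdot)$ are weakly lower semicontinuous, and $\sO(x)$ is cut out in $\Omega(x)$ by the conditions $K(t,y)>K(t,x)-1/m$ with $t$ rational and $m\geq1$. Hence it is a $G_\delta$.

Any $y\in\Omega(x)$ is affiliated with a maximal abelian subalgebra of $L_\infty(\Tt)$. As $L_\infty(\Tt)$ has no minimal projections, this subalgebra with its trace is isomorphic to $L_\infty(0,1)$. By a theorem of Ryff~\cite{Ry}, $y=Px^\downarrow$ for a doubly stochastic operator $P$ on $(0,1)$. By a theorem of Brown~\cite{Br}, every such $P$ is a weak limit of operators induced by invertible measure-preserving maps. This gives the density.

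For (2) take $y'=\max(y,s)$, where $s\geq0$ is such that $\tau(y')=\|x\|_{L_1}$. Then $K(t,y')$ agrees with $K(t,y)$ on an interval $[0,t_0]$ and is affine on $[t_0,1]$. Thus $y'\sub x$ by concavity of $K(\cdot,x)$.
\end{proof}

\subsection{The critical Cwikel operator}
For $x\in L_1(\Tt)$ we define $T(x)$ as the form
\[
\scal{T(x)u}{v}=\tau\big[(\Lambda^{-\frac n2}v)^*x\,\Lambda^{-\frac n2}u\big],\qquad u,v\in C^\infty(\Tt).
\]
For a form $T$ on $C^\infty(\Tt)$, we let $\mu_j(T)\in[0,\infty]$ be the supremum of $\mu_j$ over the restrictions of $T$ to finite-dimensional subspaces. Then $\mu_0(T)<\infty$ if and only if $T$ is a bounded operator, in which case the $\mu_j(T)$ are its usual singular values (approximation numbers). For real $t\geq0$ we write $\mu_t:=\mu_{\lfloor t\rfloor}$.

The function $x\mapsto\mu_j(T(x))$ is weakly lower semicontinuous on $L_1(\Tt)$ and is monotone on positive elements. Therefore, Lemma~\ref{lem:orbit} gives
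\begin{equation}\label{eq:relax}
\sup_{y\in\sO(x)}\mu_j(T(y))=\sup_{0\leq y\sub x}\mu_j(T(y)).
\end{equation}

If $y\geq0$ is bounded, then $T(y)=A^*A$, where $A=\lambda(y^{1/2})\Lambda^{-n/2}$ is compact. Suppose that $\tau(y)=1$. The state $\varphi=\tau(y\,\cdot)$ is given by the vector $y^{1/2}$, and the antiunitary $u\mapsto u^*$ conjugates $AA^*$ into $F_\varphi(w_0)$, where the sum defining the latter converges in norm. Thus,
\begin{equation}\label{eq:TF}
\mu_j(T(y))=\mu_j(F_\varphi(w_0)).
\end{equation}
We shall also use that $\mu_{N-1}(T(1))\asymp N^{-1}$.

\section{A Bernstein Inequality on NC Tori}\label{sec:Bernstein}
In this section, we show that trigonometric polynomials on $\Tt$ concentrate less than on $\T^n$. From now on we set $\kappa=n^4$.

\begin{proposition}\label{prop:Bernstein}
Let $Q$ be a cube of side $R\geq2^{\kappa j}$. For all unit vectors $\xi,\eta$ in any representation of $C(\Tt)$,
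\begin{equation}\label{eq:Bessel}
\sum_{k\in Q}|\scal{W_k\xi}{\eta}|^2\lesssim R^n/d_j .
\end{equation}
In particular, if $u\in\operatorname{span}\{W_k;\ k\in Q\}$ and $\varphi$ is any state, then
\begin{equation}\label{eq:Bernstein}
\|u\|^2\lesssim R^nd_j^{-1}\|u\|_{L_2}^2,\qquad\|F_\varphi(\chi_i)\|\lesssim1/d_{\lfloor i/\kappa\rfloor}\quad(i\geq0).
\end{equation}
\end{proposition}
\begin{proof}
The inequalities~\eqref{eq:Bernstein} are immediate from~\eqref{eq:Bessel}. To prove~\eqref{eq:Bessel} we may assume, by covering $Q$ with smaller cubes, that $R=2^{\kappa j}$. By~\eqref{eq:dj} we may also assume that $R$ is large. Let $\beta R^n$ be the supremum of the left-hand side over $Q$, the representation, and $\xi,\eta$.

Set $Z=\sum_{k\in Q}W_k\otimes W_k^*$. The left-hand side of~\eqref{eq:Bessel} equals $\scal{Z(\xi\otimes\eta)}{\eta\otimes\xi}$, and
\[
Z^*Z=\sum_{|m|_\infty<R}\Big(\sum_{k\in Q\cap(Q-m)}e^{2i\pi k\cdot\theta m}\Big)W_m\otimes W_m^* .
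\]
Summing the geometric series gives
\begin{equation}\label{eq:Weyl}
\beta^2\leq R^{-n}\sum_{|m|_\infty<R}\ \prod_{a=1}^n\min\big\{1,(R\|(\theta m)_a\|_\Z)^{-1}\big\}.
\end{equation}

For $a<b$, Dirichlet's theorem provides a reduced fraction $\theta'_{ab}$ with denominator $q_{ab}\leq R^{3/2}$ such that $|\theta_{ab}-\theta'_{ab}|\leq q_{ab}^{-1}R^{-3/2}$. If we fix all coordinates of $k$ except $k_a$ and $k_b$, the sum in~\eqref{eq:Bessel} becomes a sum of the same kind for the two-torus generated by $U_a$ and $U_b$. Thus, \eqref{eq:Weyl} for $n=2$ and Lemma~\ref{lem:count} yield
\[
\beta\leq R^{-1}\sum_{|t|<R}\min\big\{1,(R\|t\theta_{ab}\|_\Z)^{-1}\big\}\lesssim q_{ab}^{-1}+R^{-\frac12}\log R .
\]
If some $q_{ab}$ is at least $R^{1/n^3}=2^{nj}$, then $\beta\lesssim2^{-nj}\leq d_j^{-1}$.

Otherwise, the antisymmetric matrix $\theta'=(\theta'_{ab})$ has least common denominator $q\leq R^{1/(2n)}$, and $d:=d(\theta')\geq d_j$. Let $\Gamma$ be the lattice associated with $\theta'$. The number of $m\in\Gamma$ in~\eqref{eq:Weyl} is $\mathrm O(R^n/d^2)$. For any other $m$ there is $a$ such that $\|(\theta m)_a\|_\Z\geq q^{-1}-nR^{-1/2}\geq(2q)^{-1}$. Thus $\beta^2\lesssim d^{-2}+q/R$. As $qd^2\leq q^{n+1}\leq R$, we get $\beta\lesssim d^{-1}\leq d_j^{-1}$.
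\end{proof}

\section{Cwikel-Type Estimates}\label{sec:upper}
In this section, we prove the upper bound in~\eqref{eq:main}. We abbreviate $K_j(x)$ to $K_j$.

\begin{lemma}\label{lem:Phi}
Let $x\in L_1(\Tt)$.
\begin{enumerate}
\item $\Phi_N(x)$ is non-increasing in $N$, and $N\Phi_N(x)$ is non-decreasing with limit $\sum_jK_j$.
\item $\sup_JK_JS(N,J)\leq\Phi_N(x)\leq\sum_jK_j\min(N^{-1},d_j^{-1})$.
\item $\Phi_1(x)=\sup_JK_J\sum_{j\leq J}d_j^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The monotonicity statements are clear, and $E=\N_0$ gives $N\Phi_N(x)\leq\sum K_j$. Distinguishing whether or not $E\supset[0,J]$, we get $N\Phi_N(x)\geq\min\{\sum_{j\leq J}K_j,\,NK_J/d_J\}$. This proves (1). The lower bound in (2) follows from $K_j\geq K_J$ for $j\leq J$. For the upper bound take $E=\{j;\ d_j\leq N\}$. Finally, (3) follows from (2) and the choice $E=\emptyset$.
\end{proof}

We shall use the discrete weighted Hardy inequality~\cite{Mu,AH}: for non-negative sequences,
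\begin{equation}\label{eq:Hardy}
\sum_Jm_J\Big(\sum_{j\leq J}b_j^{\frac12}a_j\Big)^2\lesssim\sup_J\Big(\sum_{I\geq J}m_I\Big)\Big(\sum_{j\leq J}b_j\Big)\cdot\sum_ja_j^2 .
\end{equation}

\begin{theorem}[Critical Cwikel Estimate]\label{thm:upper}
For all $x\in L_1(\Tt)$ and $N\geq1$, we have
\[
\mu_{N-1}(T(x))\lesssim\Phi_N(x).
\]
\end{theorem}
\begin{proof}
Suppose first that $x\geq0$ is bounded, and set $A=\lambda(x^{1/2})\Lambda^{-n/2}$. Let $r=\lfloor N^{1/n}\rfloor$. Denote by $P$ the projection onto the frequencies $|k|_\infty<r$, and by $P_j$, $j\geq0$, the projection onto the frequencies $r2^{\kappa j}\leq|k|_\infty<r2^{\kappa(j+1)}$. Then $P$ has rank at most $2^nN$, and
\begin{equation}\label{eq:blocks}
\|\Lambda^{-\frac n2}P_j\|^2\lesssim N^{-1}2^{-n\kappa j},\qquad\Tr[\Lambda^{-n}P_j]\lesssim1,\qquad\|\Lambda^{-\frac n2}P_ju\|^2_{L_\infty}\lesssim d_j^{-1}\|P_ju\|_{L_2}^2,
\end{equation}
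where the last inequality follows from~\eqref{eq:Bernstein}.

Let $e_j=\one_{(2^jK_0,\infty)}(x)$. These projections decrease and vanish for large $j$. We have $\tau(e_j)\leq2^{-j}$, and hence $\tau(xe_j)\leq K_j$. Set $A_j=\lambda(x^{1/2}e_j)\Lambda^{-n/2}P_j$. Given $E\subset\N_0$, write
\[
A=AP+\sum_j\lambda\big(x^{\frac12}(1-e_j)\big)\Lambda^{-\frac n2}P_j+\sum_{j\in E}A_j+\sum_{j\notin E}A_j .
\]
By~\eqref{eq:blocks} the second term has norm $\lesssim(K_0/N)^{1/2}$, and $K_0/N\leq\Phi_N(x)$. As the $W_k$ are unitary, the squared Hilbert--Schmidt norm of the third term is $\sum_{j\in E}\tau(xe_j)\Tr[\Lambda^{-n}P_j]\lesssim\sum_{j\in E}K_j$. For the fourth term we have the orthogonal decomposition
\[
\sum_{j\notin E}A_ju=\sum_Jx^{\frac12}(e_J-e_{J+1})\sum_{j\leq J,\ j\notin E}\Lambda^{-\frac n2}P_ju .
\]
We apply~\eqref{eq:blocks} and~\eqref{eq:Hardy} with $m_J=\tau[x(e_J-e_{J+1})]$, $b_j=d_j^{-1}\one_{j\notin E}$, and $a_j=\|P_ju\|_{L_2}$. This gives
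\[
\Big\|\sum_{j\notin E}A_j\Big\|^2\lesssim\sup_JK_J\sum_{j\leq J,\ j\notin E}d_j^{-1}.
\]
Taking the infimum over $E$ we obtain $\mu_{(2^n+1)N}(T(x))\lesssim\Phi_N(x)$. For $N=1$ we have $\|AP\|^2=K_0$, and so $E=\emptyset$ also gives $\mu_0(T(x))\lesssim\Phi_1(x)$.

By truncation and lower semicontinuity both bounds extend to all positive $x\in L_1$. A general $x$ is of the form $x_1-x_2+ix_3-ix_4$ with $0\leq x_a\sub x$. Hence $\mu_{4(2^n+1)N}(T(x))\lesssim\Phi_N(x)$ and $\mu_0(T(x))\lesssim\Phi_1(x)$. As $N\Phi_N(x)$ is non-decreasing, the theorem follows.
\end{proof}

\section{Extremal Potentials}\label{sec:extremal}
In this section, we prove that Theorem~\ref{thm:upper} is sharp among potentials of given mass and height.

\begin{proposition}\label{prop:single}
For all integers $N\geq1$ and $J\geq0$, there is $y\geq0$ such that
\[
\tau(y)\leq1,\qquad\|y\|\leq2^{J/2},\qquad\mu_{N-1}(T(y))\gtrsim S(N,J).
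\]
\end{proposition}

The terms of $S(N,J)$ with $d_j\leq N$ and those with $d_j>N$ call for different constructions.

\subsection{Changing the deformation parameter}
Let $\sS_\theta$ be the compact convex set of functions $k\mapsto\varphi(W_k)$, where $\varphi$ is a state of $C(\Tt)$. For $t>0$ set $\gamma_t(k)=e^{-2nt|k|^2}$. The next lemma combines the usual Gaussian states of the canonical commutation relations with the tensor product homomorphism used in~\cite{Ri,STTZ}.

\begin{lemma}\label{lem:transfer}
Suppose that $|\theta-\theta'|_\infty\leq t$. Then $\gamma_t\sS_{\theta'}\subset\sS_\theta$. More precisely, if $\varphi$ is a state of $C(\T^n_{\theta'})$, then
\[
y:=\sum_k\gamma_t(k)\varphi(W_k)W_k^*\in C^\infty(\Tt)
\]
is positive and has trace $1$. If $0\leq w\leq w_0$ is supported in $\{|k|_\infty\leq t^{-1/2}\}$, then $\mu_i(T(y))\gtrsim\mu_i(F_\varphi(w))$ for all $i$.
\end{lemma}
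\begin{proof}
Let $\omega=\theta-\theta'$. The Hermitian matrix $4nt+i\pi\omega$ is positive. By Schur's product theorem the kernel
\[
e^{i\pi l\cdot\omega k}\gamma_t(k-l)=\gamma_t(l)\gamma_t(k)\exp\big(l\cdot(4nt+i\pi\omega)k\big)
\]
is positive semidefinite. That is, $\gamma_t\in\sS_\omega$. Let $\eta$ be a vector giving this state and $\xi$ a vector giving $\varphi$. The operators $W_k^{\theta'}\otimes W_k^\omega$ form a representation of $C(\Tt)$, in which $\xi\otimes\eta$ gives the state $\psi=\tau(y\,\cdot)$. Hence $y\geq0$ and $\tau(y)=1$. The compression of $F_\psi(w)$ to the vectors $\zeta\otimes\eta$ is $F_\varphi(\gamma_t^2w)$, and $\gamma_t\gtrsim1$ on the support of $w$. We conclude by~\eqref{eq:TF}.
\end{proof}

\subsection{The range $d_j\leq N$}
We shall use the following second moment bound twice.

\begin{lemma}\label{lem:moment}
Let $B\geq0$ have rank at most $M$, and suppose that $\Tr B^2\lesssim(\Tr B)^2/M$. Then $\mu_{cM}(B)\geq\Tr B/(2M)$.
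\end{lemma}
\begin{proof}
The eigenvalues that are at least $\Tr B/(2M)$ add up to at least $\frac12\Tr B$. By the Cauchy--Schwarz inequality their number is at least $(\Tr B)^2/(4\Tr B^2)\gtrsim M$.
\end{proof}

\begin{lemma}\label{lem:mixing}
Let $r,R,D,N$ be positive integers with $R\geq2r$ and $D\leq N\leq r^n$. Set $w=w_0\one_{\{r\leq|k|_\infty\leq R\}}$, and let $|\theta-\theta'|_\infty\leq R^{-2}$. Suppose there is a random state $\varphi$ of $C(\T^n_{\theta'})$ such that $F_\varphi(w)$ always has rank at most $D$ and
\begin{equation}\label{eq:flat}
\sum_{k\in Q}\E|\varphi(W_k)|^2\lesssim r^n/D\qquad\text{for every cube $Q$ of side $r$}.
\end{equation}
Then there is $0\leq y\in L_\infty(\Tt)$ such that
\[
\tau(y)\leq1,\qquad\|y\|\lesssim(R^n/N)^{\frac32},\qquad\mu_{cN}(T(y))\gtrsim N^{-1}\log(R/r).
\]
\end{lemma}
\begin{proof}
Set $\ell=\sum w(k)\asymp\log(R/r)$, $f(k)=\E|\varphi(W_k)|^2$, and $M=\lfloor N/D\rfloor$. Consider the random state
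\[
\psi=\frac1M\sum_{i=1}^M\varphi_i\circ\alpha_{s_i},
\]
where the $\varphi_i$ are copies of $\varphi$, the $s_i$ are uniform on $\T^n$, and all of them are independent. The Gram matrix is affine in the state, and $\alpha_s$ conjugates it by a diagonal unitary. Thus $F_\psi(w)$ has rank at most $MD\leq N$. Its trace is $\ell$.

For $k\neq0$ the variables $e^{is_i\cdot k}\varphi_i(W_k)$ are independent and centred, so $\E|\psi(W_k)|^2=f(k)/M$. If we tile $\Z^n$ by cubes $Q$ of side $r$, then $\sum_Q\max_Qw\lesssim r^{-n}\ell$ and $\sum_Q\max_Q\gamma_{R^{-2}}\lesssim(R/r)^n$. Therefore, \eqref{eq:traces} and~\eqref{eq:flat} give
\begin{gather*}
\E\Tr F_\psi(w)^2\leq\sum_kw(k)^2+\frac1M\sum_{k,l}w(k)w(l)f(k-l)\lesssim\frac1{r^n}+\frac{\ell^2}{MD}\lesssim\frac{\ell^2}N,\\
\E\sum_k\gamma_{R^{-2}}(k)^2|\psi(W_k)|^2\lesssim1+\frac{R^n}{MD}\lesssim\frac{R^n}N .
\end{gather*}
By Markov's inequality some realization of $\psi$ satisfies both bounds. Lemmas~\ref{lem:moment} and~\ref{lem:transfer} then produce a smooth $z\geq0$ with $\tau(z)=1$, $\|z\|_{L_2}^2\lesssim R^n/N$, and $\mu_{cN}(T(z))\geq c\ell/N$.

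It remains to truncate $z$. Let $b=\|z\|_{L_2}$, and write $z=y+z'$ with $z'=z\one_{(b^3,\infty)}(z)$. Then $\|y\|\leq b^3$ and $K_j(z')\leq\min(b^{-1},2^{-j/2}b)\leq2^{-j/4}$. By Theorem~\ref{thm:upper} we have $\mu_{i-1}(T(z'))\lesssim1/i$, and so
\[
\mu_{cN/2}(T(y))\geq\mu_{cN}(T(z))-\mu_{cN/2}(T(z'))\geq(c\ell-C)/N .
\]
This proves the lemma if $c\ell\geq2C$. Otherwise, $\ell$ is bounded and we may take $y=1$.
\end{proof}

\begin{remark}\label{rmk:rational}
If $\theta'$ is rational with least common denominator at most $r$, then by~\eqref{eq:pure} every pure state satisfies the conditions on $\varphi$ with $D=d(\theta')$.
\end{remark}

The next lemma makes no assumption on $\theta$.

\begin{lemma}\label{lem:universal}
Let $L\geq2$ be an integer with $L^{\kappa}\leq N$. Then there is $y\geq0$ such that $\tau(y)\leq1$, $\|y\|\leq L^C$, and $\mu_{cN}(T(y))\gtrsim N^{-1}\log L$.
\end{lemma}
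\begin{proof}
Set $r_0=\lceil N^{1/n}\rceil$ and $R=r_0L^{n+1}$. For $a<b$ choose a reduced fraction $\theta'_{ab}$ with denominator $q_{ab}\leq R^2L^{-n}$ such that $|\theta_{ab}-\theta'_{ab}|\leq q_{ab}^{-1}R^{-2}L^n$.

Suppose that $q_{ab}<L^n$ for all $a<b$. Then $\theta'$ has least common denominator $q\leq L^{n^3}\leq N^{1/n}$, so $d(\theta')\leq N$. Moreover, $|\theta-\theta'|_\infty\leq(r_0L)^{-2}$. By Remark~\ref{rmk:rational} we may apply Lemma~\ref{lem:mixing} with radii $r_0$ and $r_0L$, which gives the result.

Otherwise, after permuting coordinates, we may assume that $L^n\leq q_{12}\leq R^2L^{-n}$. We shall apply Lemma~\ref{lem:mixing} on $\Tt$ itself, with radii $r=R/L$ and $R$, and with $D=(3R)^{n-1}$. Note that
\[
D\leq\big(6N^{\frac1n}L^{n+1}\big)^{n-1}\leq N^{1-\frac1n}L^{(n+4)(n-1)}\leq N .
\]
Compose the conditional expectation onto $C^*(U_1)\simeq C(\T)$ with the character $U_1\mapsto1$, and let $\xi_0$ be a vector giving the resulting state. The vectors $\xi_m=W_{(0,m)}\xi_0$, $m=(m_2,\ldots,m_n)\in\Z^{n-1}$, are orthonormal. For $k=(t,k')$ the vector $W_k\xi_m$ is a unimodular multiple of $\xi_{m+k'}$, and $U_1\xi_m=\exp(-2i\pi\sum_b\theta_{1b}m_b)\xi_m$. Let $\varphi$ be the state given by
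\[
\xi=R^{-\frac{n-1}2}\sum_{m\in\{1,\ldots,R\}^{n-1}}\zeta_m\xi_m,
\]
where the $\zeta_m$ are independent and uniform on the unit circle.

The vectors $W_k\xi$, $|k|_\infty\leq R$, span a space of dimension at most $D$. If $k'\neq0$, the random variables $\zeta_m\overline{\zeta_{m+k'}}$ are orthonormal, so $\E|\varphi(W_k)|^2\leq R^{1-n}$. If $k'=0$, summing over $m_2$ gives $|\varphi(W_k)|\leq\min\{1,(R\|t\theta_{12}\|_\Z)^{-1}\}$. By Lemma~\ref{lem:count}, for every cube $Q$ of side $r$,
\[
\sum_{k\in Q}\E|\varphi(W_k)|^2\lesssim r^nR^{1-n}+\Big(1+\frac R{q_{12}}\Big)\Big(1+\frac{q_{12}}R\Big)\lesssim RL^{-n}\asymp r^n/D .
\]
This is~\eqref{eq:flat}, and so Lemma~\ref{lem:mixing} applies.
\end{proof}

\begin{lemma}\label{lem:low}
If $d_J\leq N$, then there is $y\geq0$ such that $\tau(y)\leq1$, $\|y\|\leq2^{C(J+1)}$, and $\mu_{cN}(T(y))\gtrsim(J+1)/N$.
\end{lemma}
\begin{proof}
If $J<20\kappa$, take $y=1$. If $20\kappa\leq J<10\log_2(2N)$, use Lemma~\ref{lem:universal} with $L=2^{\lfloor J/(20\kappa)\rfloor}$. If $J\geq10\log_2(2N)$, let $\theta'$ realize the minimum $d_J$. By~\eqref{eq:dq} its least common denominator is at most $N^2$. We then apply Lemma~\ref{lem:mixing} and Remark~\ref{rmk:rational} with $r=N^2$ and $R=2^{\lfloor J/2\rfloor}$, noting that $\log_2(R/r)\geq J/5$.
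\end{proof}

\subsection{The range $d_j>N$}
Here we need one state that is concentrated at many scales at once. For a function $f$ on $\Z^n$ set
\[
p_j(f):=2^{-nj}\sum_{k\in Q_j}|f(k)|^2 .
\]

\begin{lemma}\label{lem:scales}
Let $0\leq h\leq J$. There is $y\geq0$ with $\tau(y)=1$ and $\|y\|\lesssim2^{nJ}$ such that $f(k):=\tau(yW_k)$ satisfies
\[
\sum_{h\leq j\leq J}p_j(f)\gtrsim\sum_{h\leq j\leq J}d_{2j}^{-1}.
\]
\end{lemma}
\begin{proof}
Choose rational matrices $\theta^{(j)}$ with $|\theta-\theta^{(j)}|_\infty\leq4^{-j}$ and $d(\theta^{(j)})=d_{2j}$. Set $t_j=2\cdot4^{-j}$ and $\sC_j=\gamma_{t_j}\sS_{\theta^{(j)}}$. As $|\theta^{(j)}-\theta^{(j+1)}|_\infty\leq t_j-t_{j+1}$ and $\gamma_s\gamma_t=\gamma_{s+t}$, Lemma~\ref{lem:transfer} shows that these compact convex sets are nested:
\[
\sC_j\subset\sC_{j+1}\subset\sS_\theta .
\]

An extreme point $f$ of $\sC_j$ comes from a pure state $\varphi$ of $C(\T^n_{\theta^{(j)}})$. Let $v$ be the uniform probability weight on a cube of side $2^j$. The operator $F_\varphi(v)$ has trace $1$ and acts on a space of dimension $d_{2j}$. Since $\gamma_{t_j}\gtrsim1$ on $Q_j$, we get from~\eqref{eq:traces}
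\[
d_{2j}^{-1}\leq\Tr F_\varphi(v)^2\leq2^{-nj}\sum_{k\in Q_j}|\varphi(W_k)|^2\lesssim p_j(f).
\]

Let $m_j$ be the maximum of $p_h+\cdots+p_j$ on $\sC_j$, and set $m_{h-1}=0$. The function $p_h+\cdots+p_{j-1}$ is continuous and convex. By Bauer's maximum principle it attains its maximum over $\sC_j$ at an extreme point, and by the nesting this maximum is at least $m_{j-1}$. Hence $m_j\geq m_{j-1}+c/d_{2j}$. Finally, a maximizer for $m_J$ is given by an element $y$ as in Lemma~\ref{lem:transfer}, and $\|y\|\leq\sum_k\gamma_{t_J}(k)\lesssim2^{nJ}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
We first find $y\geq0$ such that
\begin{equation}\label{eq:weak-single}
\tau(y)\leq1,\qquad\|y\|\leq2^{C(J+1)},\qquad\mu_{cN}(T(y))\gtrsim S:=S(N,J).
\end{equation}
If $d_J\leq N$, this is Lemma~\ref{lem:low}. Otherwise, let $l\in[1,J]$ be the first index with $d_l>N$, and set $h=\kappa l$. If $S\leq8h/N$, we apply Lemma~\ref{lem:low} with $l-1$ in place of $J$.

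Suppose that $S>8h/N$. Then $h\leq J$ and $\sum_{h\leq j\leq J}d_{2j}^{-1}\geq\frac12(S-2h/N)\geq S/4$. Let $y$ and $f$ be given by Lemma~\ref{lem:scales}, and set
\[
\varphi=\tau(y\,\cdot),\qquad B=\sum_{h\leq j\leq J}F_\varphi(\chi_j),\qquad G=F_\varphi(\chi_h).
\]
By~\eqref{eq:Bernstein} we have $\|B\|\lesssim\sum_{l\leq j\leq J}d_j^{-1}\leq S$ and $\|G\|\lesssim d_l^{-1}\leq N^{-1}$. If $j\geq h$ and $m\in Q_j$, then $m+k\in Q_j$ for at least a fraction $2^{-n}$ of the points $k\in Q_h$. Thus~\eqref{eq:traces} gives $\Tr[F_\varphi(\chi_j)G]\gtrsim p_j(f)$. As $\Tr G=1$, for every integer $i\geq0$ we get
\[
S\lesssim\Tr[BG]\leq\mu_i(B)+i\|B\|\|G\|\leq\mu_i(B)+CiS/N .
\]
Hence $\mu_{cN}(B)\gtrsim S$ if $c$ is small enough. Since $\sum\chi_j\lesssim w_0$, \eqref{eq:weak-single} follows from~\eqref{eq:TF}.

The sum $S(N,J)$ has non-increasing terms, and $NS(N,J)$ is non-decreasing in $N$. So it changes only by a bounded factor if $N$ and $J+1$ do. If $J\geq2C$, the proposition follows by applying~\eqref{eq:weak-single} to $\lceil N/c\rceil$ and $\lfloor J/(2C)\rfloor-1$. If $J<2C$, we take $y=1$.
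\end{proof}

\section{Sharpness of the Cwikel-Type Estimates}\label{sec:sharp}
In this section, we complete the proof of~\eqref{eq:main}, pass to curved tori, and identify the optimal spaces of potentials.

\subsection{Potentials with a given distribution}
Fix $0\neq x\in L_1(\Tt)$ and write $K_j=K_j(x)$. The next lemma shows that, after random translations, the eigenvalue counts of potentials of different heights add up.

\begin{lemma}\label{lem:superpose}
Let $\sigma>0$, and let $\sJ\subset\{1,2,4,\ldots\}$ be a non-empty finite set such that $JK_J\geq\sigma d_J$ for all $J\in\sJ$. Set $M=\sigma^{-1}\sum_{J\in\sJ}JK_J$. Then there is $y$ with $0\leq y\sub x$ and $\mu_{cM}(T(y))\geq c\sigma$.
\end{lemma}
\begin{proof}
Note that $M\geq1$. If $M\leq4K_0/\sigma$, the constant $y=K_0$ will do. Otherwise, we delete from $\sJ$ all $J$ with $K_J<J^{-2}K_0$. This keeps at least half of the sum $\sum JK_J$. Next, in each class $\{J;\ 2^p\leq K_J<2^{p+1}\}$, $p\in\Z$, we keep only the largest $J$. This keeps at least a quarter of the sum. Thus we may assume that
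\begin{equation}\label{eq:thin}
K_J\geq J^{-2}K_0\quad(J\in\sJ),\qquad\sum_{J\in\sJ,\ J\geq j}K_J\leq4K_j\quad(j\geq0).
\end{equation}

Set $N_J=\lfloor JK_J/\sigma\rfloor$. Then $N_J\geq d_J$, so $S(N_J,J)=(J+1)/N_J\geq\sigma/K_J$. Let $y_J$ be given by Proposition~\ref{prop:single} for the pair $(N_J,J)$. There is a projection $\Pi_J$ of rank $N_J$ such that $\sigma\Pi_J\lesssim K_JT(y_J)$. As $\scal{T(y_J)W_k}{W_k}\leq w_0(k)$, its diagonal entries satisfy
\[
\pi_J(k):=\scal{\Pi_JW_k}{W_k}\lesssim\min\{1,b_Jw_0(k)\},\qquad b_J:=K_J/\sigma .
\]
Let $I<J$ be in $\sJ$. Then $1\leq b_I/b_J\leq J^2$. Using $\min(1,t)\leq t^{1/4}$ we get
\begin{equation}\label{eq:overlap}
\sum_k\pi_I(k)\pi_J(k)\lesssim(b_I/b_J)^{\frac14}\sum_k\min\big\{1,(b_Jw_0(k))^{\frac54}\big\}\lesssim J^{\frac12}b_J .
\end{equation}

Let $s_J$ be independent and uniform on $\T^n$. Regarding $\alpha_s$ as a unitary of $L_2(\Tt)$, set
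\[
y=\sum_{J\in\sJ}K_J\alpha_{s_J}(y_J),\qquad B=\sum_{J\in\sJ}\alpha_{s_J}\Pi_J\alpha_{s_J}^{-1}.
\]
As $T(\alpha_s(z))=\alpha_sT(z)\alpha_s^{-1}$, we have $\sigma B\lesssim T(y)$. The operator $B$ has trace $M':=\sum N_J\geq M/2$ and rank at most $M'$. Averaging $\alpha_s\Pi_J\alpha_s^{-1}$ over $s$ gives the diagonal of $\Pi_J$. There are at most $\log_2J$ elements $I<J$ in $\sJ$, and so by~\eqref{eq:overlap}
\[
\E\Tr B^2=M'+2\sum_{I<J}\sum_k\pi_I(k)\pi_J(k)\lesssim M'+\sum_JJb_J\lesssim M'.
\]
By Lemma~\ref{lem:moment}, for some choice of the $s_J$ we have $\mu_{cM}(B)\geq\frac12$, and hence $\mu_{cM}(T(y))\gtrsim\sigma$.

Finally, \eqref{eq:thin} and the inequality $2^JK_J\leq2^jK_j$ for $J<j$ give
\[
K_j(y)\leq\sum_{J\in\sJ}K_J\min\big(1,2^{\frac J2-j}\big)\leq4K_j+K_j\sum_{J<j}2^{-\frac J2}\lesssim K_j .
\]
Thus $cy\sub x$ for a small constant $c$, and $cy$ has the required properties.
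\end{proof}

\begin{theorem}[Sharp Critical Cwikel Estimate]\label{thm:main}
For every $\theta$, every $x\in L_1(\Tt)$, and every $N\geq1$, we have
\[
\sup_{y\in\sO(x)}\mu_{N-1}(T(y))\asymp\Phi_N(x),
\]
with constants depending only on $n$. Both sides may be infinite.
\end{theorem}
\begin{proof}
Let $m$ be the left-hand side. In view of Theorem~\ref{thm:upper} we only need to show that $\Phi_N(x)\lesssim m$, and we may assume that $x\neq0$ and $m<\infty$. By~\eqref{eq:relax} we have $\mu_{N-1}(T(y))\leq m$ whenever $0\leq y\sub x$.

If $y$ is as in Proposition~\ref{prop:single}, then $K(t,K_Jy)\leq K_J\min(1,2^Jt)\leq K(t,x)$. Therefore,
\begin{equation}\label{eq:one-level}
K_JS(N,J)\lesssim m\qquad\forall J\geq0 .
\end{equation}
In particular, $K_0\lesssim Nm$, and so $m>0$.

Set $\sigma=2m/c$, where $c$ is the constant of Lemma~\ref{lem:superpose}. For this $\sigma$ every set $\sJ$ as in that lemma must have $cM<N$. Let $E_1=\{j\geq1;\ jK_j\geq2\sigma d_j\}$. If $J$ is a power of $2$ and $[J,2J)$ meets $E_1$, then $JK_J\geq\sigma d_J$. As $\sum_{J\leq j<2J}K_j\leq JK_J$, we deduce that
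\[
\sum_{j\in E_1}K_j\lesssim N\sigma .
\]
If $j\geq1$ is not in $E_1$, then $K_j\leq2\sigma2^{nj/2}$ by~\eqref{eq:dj}. It follows that the sum of $K_j$ over $j\leq\frac2n\log_2N$ is $\lesssim N\sigma$. Since $K_j$ is non-increasing, the same holds for the sum over $j<L:=\lfloor4\log_2N\rfloor+2$. Thus the set $E=E_1\cup[0,L)$ satisfies
\[
\frac1N\sum_{j\in E}K_j\lesssim\sigma .
\]

It remains to bound $K_J\sum d_j^{-1}$, where $j\leq J$ and $j\notin E$. By~\eqref{eq:one-level} the indices with $d_j>N$ contribute $\mathrm O(m)$. Consider the indices $j\geq L$ with $d_j\leq N$. The rational matrices realizing these $d_j$ have denominators at most $N^2$ and are within $2^{1-L}<N^{-4}$ of each other. Hence they coincide, and $d_j$ is constant on these indices. If $j_0$ is the largest one with $j_0\leq J$ and $j_0\notin E$, their contribution is at most $j_0K_{j_0}/d_{j_0}<2\sigma$. This shows that $\Phi_N(x)\lesssim m$.
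\end{proof}

\subsection{Curved estimates}\label{sec:curved}
Let $g$ be a Riemannian metric and $\nu$ a smooth positive density on $\Tt$. From now on constants may also depend on $\theta$, $g$, and $\nu$.

We use the following facts from~\cite[\S3 and \S7]{MP}. Left-multiplication by $(2\pi)^{n/2}\nu^{1/2}$ is a unitary from $L_2(\Tt;\nu)$ onto $L_2(\Tt)$. It transforms $\lambda_\nu(x)$ into $\lambda(x)$ and $\Delta_{g,\nu}$ into an operator $\hat\Delta\geq0$ whose nullspace is spanned by $\nu^{1/2}$. The powers $\hat\Delta^s$, defined to be $0$ on the nullspace, are pseudodifferential operators of order $2s$. Thus, for any $x\in L_1(\Tt)$, we may identify $T_{g,\nu}(x)$ with the form $\hat\Delta^{-n/4}\lambda(x)\hat\Delta^{-n/4}$ on $C^\infty(\Tt)$.

\begin{theorem}[Sharp Curved Cwikel Estimate]\label{thm:curved}
For all $x\in L_1(\Tt)$ and $N\geq1$, we have
\[
\mu_{N-1}(T_{g,\nu}(x))\lesssim\Phi_N(x),\qquad\sup_{y\in\sO(x)}\mu_{N-1}(T_{g,\nu}(y))\asymp\Phi_N(x).
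\]
\end{theorem}
\begin{proof}
Let $\Pi$ be the rank one projection onto $\ker\hat\Delta$, and set $B=\Lambda^{n/2}(\hat\Delta^{-n/4}+\Pi)$. Both $B$ and $B^{-1}=(\hat\Delta^{n/4}+\Pi)\Lambda^{-n/2}$ have order $0$, so they are bounded and preserve $C^\infty(\Tt)$. As $T_{g,\nu}(x)=(1-\Pi)B^*T(x)B(1-\Pi)$, we get
\begin{equation}\label{eq:compare}
\mu_{j+2}(T(x))\lesssim\mu_j(T_{g,\nu}(x))\lesssim\mu_j(T(x)).
\end{equation}
Since $\Phi_{N+2}(x)\geq\frac13\Phi_N(x)$, the result follows from Theorems~\ref{thm:upper} and~\ref{thm:main}.
\end{proof}

\subsection{Optimal spaces of potentials}
The following two corollaries also hold for $T$ in place of $T_{g,\nu}$, with the same proofs.

\begin{corollary}\label{cor:spaces}
Let $\theta$ be arbitrary, and let $x\in L_1(\Tt)$.
\begin{enumerate}
\item $T_{g,\nu}(y)\in\sL_{1,\infty}$ for all $y\in\sO(x)$ if and only if $x\in L\log L(\Tt)$.
\item $T_{g,\nu}(y)$ is bounded for all $y\in\sO(x)$ if and only if $\sup_JK_J(x)\sum_{j\leq J}d_j^{-1}<\infty$.
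\end{enumerate}
\end{corollary}
\begin{proof}
Set $b_N=N$ in case (1) and $b_N=1$ in case (2), and let $\rho(y)=\sup_Nb_N\mu_{N-1}(T_{g,\nu}(y))$. By Theorem~\ref{thm:curved} and Lemma~\ref{lem:Phi}, the condition on $x$ holds if and only if $\rho$ is bounded on $\sO(x)$.

Suppose that $\rho$ is unbounded on $\sO(x)$. The sets $\{y\in\Omega(x);\ \rho(y)>m\}$, $m\geq1$, are weakly open. They are dense, because $\rho((1-\epsilon)y+\epsilon z)\geq\epsilon\rho(z)$ for $y,z\in\Omega(x)$. By Lemma~\ref{lem:orbit} and Baire's theorem their intersection meets $\sO(x)$. That is, $\rho(y)=\infty$ for some $y\in\sO(x)$.
\end{proof}

\begin{corollary}\label{cor:L1}
For all $N\geq1$, we have
\begin{equation}\label{eq:L1}
\sup\big\{\mu_{N-1}(T_{g,\nu}(x));\ \|x\|_{L_1}\leq1\big\}\asymp S(N),
\end{equation}
and the same holds if the supremum is restricted to bounded positive $x$. Moreover, the following are equivalent.
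\begin{enumerate}
\item $\theta$ is Brjuno.
\item $T_{g,\nu}(x)$ is compact for all $x\in L_1(\Tt)$.
\item $T_{g,\nu}(x)$ is bounded for all $x\in L_1(\Tt)$.
\item $W_2^{n/2}(\Tt)\subset C(\Tt)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The upper bound in~\eqref{eq:L1} follows from Theorem~\ref{thm:curved} and Lemma~\ref{lem:Phi}(2). The lower bound follows from Proposition~\ref{prop:single} and~\eqref{eq:compare} upon letting $J\to\infty$.

If $\theta$ is Brjuno, then $S(N)\to0$, and so (1) implies (2), which implies (3). If $\theta$ is not Brjuno, there are $x_m\geq0$ with $\tau(x_m)\leq1$ and $\|T_{g,\nu}(x_m)\|\geq4^m$. Then (3) fails for $x=\sum2^{-m}x_m$.

For smooth $u$, the supremum of $\tau(u^*xu)$ over $x\geq0$ with $\tau(x)\leq1$ is $\|u\|^2$. By~\eqref{eq:L1} for $T$ and $N=1$, the best constant in $\|u\|^2\leq C\|\Lambda^{n/2}u\|_{L_2}^2$ is therefore comparable to $\sum d_j^{-1}$. The equivalence of (1) and (4) follows by density and the closed graph theorem.
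\end{proof}

\section{Dixmier Trace Formulas}\label{sec:Dixmier}
In this section, we determine when Connes' integration formula holds on all of $L_1(\Tt)$. By Corollary~\ref{cor:spaces} we cannot stay within $\sL_{1,\infty}$. However, Dixmier traces are defined on the larger Dixmier--Macaev ideal $\sM_{1,\infty}$, which consists of the compact operators such that
\[
\|A\|_{\sM_{1,\infty}}:=\sup_{N\geq1}\frac{\sigma_N(A)}{\log(N+1)}<\infty,\qquad\sigma_N(A):=\sum_{j<N}\mu_j(A).
\]

\begin{theorem}[$L_1$-Integration Formula]\label{thm:Dixmier}
The following are equivalent.
\begin{enumerate}
\item $\theta$ is Diophantine.
\item For every $0\leq x\in L_1(\Tt)$, the operator $T_{g,\nu}(x)$ is compact and~\eqref{eq:integration} holds.
\item $T_{g,\nu}(x)\in\sM_{1,\infty}$ for every $x\in L_1(\Tt)$.
\end{enumerate}
In this case, every continuous normalized trace $\phi$ on $\sM_{1,\infty}$, and in particular every Dixmier trace, satisfies
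\begin{equation}\label{eq:trace}
\phi\Big(\Delta_{g,\nu}^{-\frac n4}\lambda_\nu(x)\Delta_{g,\nu}^{-\frac n4}\Big)=\frac1n|\mathbb S^{n-1}|\,\tau\big[x\tilde\nu(g)\big]\qquad\forall x\in L_1(\Tt).
\end{equation}
\end{theorem}
\begin{proof}
Let $x\geq0$ be bounded with $\tau(x)=1$, and set $\varphi=\tau(x\,\cdot)$. Each $F_\varphi(\chi_j)$ has trace $1$, and its norm is bounded by~\eqref{eq:Bernstein}. As $\sigma_N$ is a norm, \eqref{eq:TF} gives
\[
\sigma_N(T(x))\lesssim\sum_j\sigma_N\big(F_\varphi(\chi_j)\big)\lesssim\sum_j\min\big(1,N/d_{\lfloor j/\kappa\rfloor}\big)=\kappa NS(N).
\]
Suppose that $\theta$ is Diophantine. By Remark~\ref{rmk:Dioph}, linearity, lower semicontinuity, and~\eqref{eq:compare}, we get
\begin{equation}\label{eq:Macaev}
\|T_{g,\nu}(x)\|_{\sM_{1,\infty}}\lesssim\|T(x)\|_{\sM_{1,\infty}}\lesssim\|x\|_{L_1}\qquad\forall x\in L_1(\Tt).
\end{equation}
For bounded $x$, the operator $T_{g,\nu}(x)$ lies in $\sL_{1,\infty}$, and every continuous normalized trace on that ideal takes the value~\eqref{eq:trace} on it. If in addition $x\geq0$, then~\eqref{eq:integration} holds (see~\cite[\S5.1 and Theorem~5.11]{MP}). By~\eqref{eq:Macaev} both sides of~\eqref{eq:trace} are continuous on $L_1(\Tt)$, and the functions $x\mapsto\sigma_N(T_{g,\nu}(x))/\log(N+1)$ are Lipschitz uniformly in $N$. Thus~\eqref{eq:trace} and (2) follow by density.

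By linearity (2) implies (3). If $\theta$ is not Diophantine, then $\sup_NNS(N)/\log(N+1)=\infty$. As $\sigma_N\geq N\mu_{N-1}$, by~\eqref{eq:L1} there are $x_m\geq0$ with $\tau(x_m)\leq1$ and $\|T_{g,\nu}(x_m)\|_{\sM_{1,\infty}}\geq4^m$. Then (3) fails for $x=\sum2^{-m}x_m$.
\end{proof}

\begin{remark}
Let $\theta$ be Diophantine, and let $P,Q$ be classical pseudodifferential operators of order $-n/2$. We have $Q^*\lambda(x)P=(\Lambda^{n/2}Q)^*T(x)\Lambda^{n/2}P$. Hence, by~\eqref{eq:Macaev} and density, the trace formula $\phi(Q^*\lambda(x)P)=\frac1n\tau[xc_{PQ^*}]$ of~\cite[Theorem~5.2(2)]{MP} also extends to all $x\in L_1(\Tt)$. Here $c_{PQ^*}$ is the integral over $\mathbb S^{n-1}$ of the principal symbol of $PQ^*$.
\end{remark}

\section{CLR Inequalities on Curved NC Tori}\label{sec:CLR}
In this section, we restate Theorem~\ref{thm:curved} in terms of the operators $H_V=\Delta_{g,\nu}^{n/2}+\lambda_\nu(V)$, where $V=V^*\in L_1(\Tt)$.

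Let $N^-(H_V)$ be the supremum of the dimensions of the subspaces of $C^\infty(\Tt)$ on which the form of $H_V$ is negative definite. If $T(V)$ is compact, then $\lambda_\nu(V)$ is relatively form compact. In that case $H_V$ is a selfadjoint operator which is bounded from below and has compact resolvent, and $N^-(H_V)$ is its number of negative eigenvalues. By Corollary~\ref{cor:L1} this covers all $V\in L_1(\Tt)$ if $\theta$ is Brjuno.

\begin{theorem}[Sharp Critical CLR Inequality]\label{thm:CLR}
There are constants $c,C>0$ such that the following hold.
\begin{enumerate}
\item If $\Phi_N(V_-)\leq c$, then $N^-(H_V)\leq N$. If $\Phi_N(x)\geq C$, then $N^-(H_{-y})\geq N$ for some $y\in\sO(x)$.
\item If $\theta$ is Diophantine, then~\eqref{eq:CLR-L1} holds.
\item For every $\theta$ and every sufficiently large $a$, there is a bounded $V\leq0$ with $\|V\|_{L_1}\leq a$ and $N^-(H_V)\geq ca\log a$.
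\end{enumerate}
\end{theorem}
\begin{proof}
The operator $\Delta_{g,\nu}^{-n/4}$ maps $C^\infty(\Tt)$ onto the hyperplane of smooth elements orthogonal to the constants. Thus, for $y\geq0$, the max-min principle gives the Birman--Schwinger inequalities
\[
0\leq N^-(H_{-y})-\#\big\{j\geq0;\ \mu_j(T_{g,\nu}(y))>1\big\}\leq1,
\]
where the two counts are finite or infinite together. Moreover, $N^-(H_V)\leq N^-(H_{-V_-})$. Therefore, (1) follows from Theorem~\ref{thm:curved}.

Suppose that $\theta$ is Diophantine, and set $a=\|V_-\|_{L_1}$. Then $\Phi_N(V_-)\leq aS(N)\lesssim aN^{-1}\log(N+1)$. We get (2) by applying (1) with $N=1$ if $a$ is small, and with $N$ a large multiple of $a\log(2+a)$ otherwise.

Finally, for any $\theta$, by~\eqref{eq:L1} and Remark~\ref{rmk:Dioph} there is a bounded $y\geq0$ with $\tau(y)\leq a$ and $\mu_{N-1}(T_{g,\nu}(y))\gtrsim aN^{-1}\log(N+1)$. If $N=\lceil ca\log a\rceil$ with $c$ small and $a$ large, this singular value exceeds $1$. Taking $V=-y$ gives (3).
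\end{proof}

\end{document}
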